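\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Proof{\noindent{\it Proof -- }}
\def\K{{\mathbb K}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\SG{{\mathfrak S}}
\def\EFSym{{\bf EFSym}}
\def\tr{\operatorname{tr}}
\def\sgn{\operatorname{sgn}}

\title{Polynomial realizations over finite alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the realizations of endofunctions and of more general graphs by
polynomials in bi-indexed variables, when the indices range over a fixed finite
set. Linear independence is lost, but nineteen indices still determine every
endofunction, of any size, up to conjugacy. This fails when two edges may leave
a vertex. Graphs on $n$ vertices then require at least a constant times
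$\sqrt n$ indices, which gives a quadratic upper bound in a problem of
Markstr\"om. Moreover, no finite set of indices suffices for the graphs of
degree at most eight and treewidth at most five.
\end{abstract}

\maketitle

\section{Introduction}

Many Hopf algebras based on permutations, trees or graphs can be embedded in
algebras of polynomials~\cite{DHT,HNT,NTT}. For the Connes-Kreimer
algebra~\cite{CK}, and for a larger algebra $\EFSym$ based on endofunctions,
such embeddings were found by Foissy, Novelli and Thibon~\cite{FNT}. Their
variables carry two indices. To obtain the polynomial of a graph, one assigns an
index to each vertex in all possible ways, and records the pair of indices
read on each edge.

The faithfulness of these realizations rests on the monomials in which all the
vertices have different indices, and therefore on an infinite alphabet.
Numerical specializations, such as the Runge-Kutta weights mentioned
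in~\cite{FNT}, involve a fixed number $N$ of indices. In large degree, the
polynomials then satisfy many linear relations. One can still ask whether they
are \emph{pairwise distinct}, that is, whether a single finite alphabet
separates objects of all sizes.

For undirected graphs, this question has been studied in the language of
homomorphism counts and spin models~\cite{GGN,Mar,AKW}. The polynomial in
question is Markstr\"om's \emph{homomorphism polynomial} of order $N$. Let
$\nu(N)$ be the least number of vertices of two non-isomorphic simple graphs
having the same one. Markstr\"om~\cite{Mar} observed that $\nu(N)>N$ and computed
$\nu(2)=8$ and $\nu(3)=10$. He conjectured that $\nu(N)$ is always finite, and
asked for its rate of growth.

The present paper shows that endofunctions behave very differently from general
graphs. We first prove that nineteen indices separate all endofunctions up to
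conjugacy (Theorem~\ref{t-endo}). The proof combines an irreducibility argument
for rooted trees, in the manner of Chaudhary and Gordon~\cite{CG}, with the
theorem of Gr\"unbaum and Moore on correlations of periodic
sequences~\cite{GM}.

We then allow two outgoing edges at each vertex. We prove that
$\nu(N)\le 3N^2+4N+6$ for $N\geq3$ (Theorem~\ref{t-quad}), by adapting the
parity gadgets of Cai, F\"urer and Immerman~\cite{CFI}. Finally, we show that
bounding both the degree and the treewidth does not restore separation
(Theorem~\ref{t-tw}). This uses a skew bracket on graphs, which shortens any
linear relation until only two terms are left.

These results fall short of a complete answer. We do not determine the order of
$\nu(N)$, which is left between $N$ and $N^2$. The least number of indices
separating endofunctions is only shown to lie between $3$ and $19$, and graphs
of treewidth at most four are not treated in general. Nor do we settle the
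analogous question for single-indexed variables, raised for oriented trees by
Hasebe and Tsujie~\cite{HT}.

\section{Graphs and their polynomials}

Throughout, $\K$ is a field of characteristic zero, all graphs are finite, and
$[n]=\{1,\ldots,n\}$.

\subsection{Realization on $N$ indices}

Let $x_{ij}$ and $y_i$, for $i,j\in[N]$, be commuting indeterminates. A
\emph{labelling} of a directed graph $G$ is any map $\phi:V(G)\to[N]$, and
$\phi(v)$ is called the \emph{index} of $v$. Summing over all labellings, we set
\begin{equation}\label{defZ}
Z_N(G)=\sum_\phi\ \prod_{v\in V(G)}y_{\phi(v)}\prod_{u\to v}x_{\phi(v)\phi(u)}.
\end{equation}
This polynomial is multiplicative on disjoint unions. If $G$ is an orientation
of a simple graph, the identification $x_{ij}=x_{ji}$ turns it into the
homomorphism polynomial of that graph. The polynomial on $N$ indices determines
those on fewer indices, by setting variables to zero.

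\subsection{Reminders on endofunctions}

An endofunction $f:[n]\to[n]$ is identified with the directed graph having an
edge $v\to f(v)$ for each $v$, so that fixed points carry loops. Two
endofunctions are conjugate under $\SG_n$ if and only if their graphs are
isomorphic. We shall not need the variables $y_i$ here, and we put
\begin{equation}\label{defS}
S^f_N=\sum_{\phi:[n]\to[N]}\ \prod_{v=1}^n x_{\phi(f(v))\phi(v)}.
\end{equation}
The realization of $\EFSym$ in~\cite{FNT} uses other conventions for the fixed
points and for the variables $x_{ii}$. It is dealt with in
Section~\ref{s-orig}.

A connected endofunction has a unique cycle. We write its vertices as $c_i$,
$i\in\Z/\ell\Z$, with $f(c_{i+1})=c_i$. The vertices whose orbit first meets the
cycle at $c_i$ form a tree $T_i$ rooted at $c_i$. The conjugacy class of $f$
amounts to the sequence of isomorphism types $(T_i)$, taken up to rotation.

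\subsection{Linear relations}

The following elementary observation shows that separation by a finite alphabet
cannot be a consequence of linear independence.

\begin{proposition}
The polynomials $S^f_N$, where $f$ runs over representatives of the conjugacy
classes of endofunctions of $[n]$, are linearly independent if and only if
$N\ge n$.
\end{proposition}

\Proof Let $N\ge n$. A labelling of $g$ producing the monomial
$\prod_v x_{f(v)v}$ is a bijection onto $[n]$, and conjugates $g$ to $f$. This
monomial therefore occurs in $S^g_N$ exactly when $g$ is conjugate to $f$.
If $N<n$, then
\begin{equation}
\sum_{\sigma\in\SG_n}\sgn(\sigma)\,S^\sigma_N
=\sum_\phi\det\big(x_{\phi(u)\phi(v)}\big)_{u,v\in[n]}=0,
\end{equation}
since each of these matrices has two equal rows. The class of the identity has
coefficient $1$ in this relation.
\qed

\section{Separation of endofunctions}

\subsection{Rooted trees}

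For a rooted tree $T$, define $g_T\in\Z[\alpha,\beta]$ by
\begin{equation}\label{defg}
g_T=\prod_C(\beta+\alpha g_C),
\end{equation}
where $C$ runs over the subtrees rooted at the children of the root. For
example, a single vertex gives $1$, a root with two leaves gives
$(\alpha+\beta)^2$, and a chain of three vertices gives
$\alpha^2+\alpha\beta+\beta$. This is a variant of the polynomial
of~\cite{CG}.

\begin{lemma}\label{l-tree}
The polynomial $g_T$ determines $T$ up to isomorphism.
\end{lemma}

\Proof By induction, $g_T$ is monic of degree $|T|-1$ in $\alpha$, and is
congruent to $\alpha^{|T|-1}$ modulo $\beta$. Hence $\beta+\alpha g_C$ is monic
in $\alpha$, is congruent to $\alpha^{|C|}$ modulo $\beta$, and has constant
term $\beta$. By Eisenstein's criterion over $\Q[\beta]$, it is irreducible.
Thus~(\ref{defg}) is the factorization of $g_T$ into monic irreducibles. It
gives the multiset of the $g_C$, and we conclude by induction.
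\qed

\subsection{Necklaces}

The \emph{correlations of order $r$} of a function $h:\Z/\ell\Z\to\Q$ are the
numbers
\begin{equation}
\sum_{i\in\Z/\ell\Z}h(i+b_1)\cdots h(i+b_r),
\end{equation}
where the shifts $b_1,\ldots,b_r$ need not be distinct. The next result is due
to Gr\"unbaum and Moore~\cite{GM} (see also~\cite{Peb}). We include a proof for
completeness.

\begin{lemma}\label{l-GM}
If $h,h':\Z/\ell\Z\to\Q$ have the same correlations of orders at most six, then
$h'$ is a translate of $h$.
\end{lemma}

\Proof Let $\zeta$ be a primitive $\ell$-th root of unity, and let
$\hat h(a)=\sum_i h(i)\zeta^{ai}$. Taking the Fourier transform of the
correlations, we get
\begin{equation}
\hat h(a_1)\cdots\hat h(a_r)=\hat h'(a_1)\cdots\hat h'(a_r)
\quad\text{if $r\le6$ and $a_1+\cdots+a_r=0$.}
\end{equation}
The case $r=2$ shows that $\hat h$ and $\hat h'$ have the same support $\Sigma$.
Since $h$ is rational, Galois conjugation shows that $\Sigma$ contains either
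all or none of the generators of each subgroup $C_d$ of order $d$. Let $D$ be
the set of those $d$ for which it contains them, and put
$\rho=\hat h'/\hat h$ on $\Sigma$. Then $\rho(-a)=\rho(a)^{-1}$, and
\begin{equation}\label{six}
a_1+\cdots+a_p=a'_1+\cdots+a'_q
\ \Longrightarrow\ \prod_i\rho(a_i)=\prod_j\rho(a'_j)
\end{equation}
for elements of $\Sigma$, provided that $p+q\le6$.

Every element of $2C_d$ is a sum of two generators of $C_d$. Indeed, by the
Chinese remainder theorem it is enough to check this when $d$ is a prime power,
where it is clear. If $e$ is a generator and $a\in C_d$, then one of $a$ and
$a+e$ lies in $2C_d$. In particular, every element of $C_d$ is a sum of at most
three generators.

For $d\in D$ and $a\in C_d$, let $\psi_d(a)$ be the product of the values of
$\rho$ on the terms of such a sum. By~(\ref{six}), this does not depend on the
sum, and $\psi_d(0)=1$. Also, $\psi_d(a+e)=\psi_d(a)\rho(e)$, since this
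comparison involves at most $2+3+1$ terms. Hence $\psi_d$ is a character of
$C_d$, which agrees with $\rho$ on the generators. Write
$\psi_d(a)=\zeta^{t_da}$, with $t_d$ defined modulo $d$.

For $d,d'\in D$, the characters $\psi_d$ and $\psi_{d'}$ agree on
$C_d\cap C_{d'}$, again by~(\ref{six}). So $t_d\equiv t_{d'}$ modulo
$\gcd(d,d')$, and there is an integer $t$ with $t\equiv t_d$ modulo $d$ for all
$d\in D$. Then $\hat h'(a)=\zeta^{ta}\hat h(a)$ for all $a$, that is,
$h'(i)=h(i-t)$.
\qed

\subsection{Connected endofunctions}

The correlations of order at most six of the sequence $(g_{T_i})$ can be read
from $S^f_{19}$. Seven indices will compute the powers of the $g_{T_i}$, six
will mark vertices of the cycle, and six will measure the gaps between the
marks.

\begin{proposition}\label{p-conn}
If $f$ and $f'$ are connected and $S^f_{19}=S^{f'}_{19}$, then $f$ and $f'$ are
conjugate.
\end{proposition}

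\Proof By Lemma~\ref{l-tree}, we can give $\alpha$ and $\beta$ integer values
such that $g_T$ takes distinct values on the finitely many isomorphism types of
trees attached to the cycles of $f$ and $f'$. Put $h(i)=g_{T_i}$, and define
$h'$ in the same way from $f'$.

Fix $r\in[6]$ and exponents $j_1,\ldots,j_r\in[6]$. We rename $7+2r$ of the
indices as $0,1,\ldots,6$ and $m_a,w_a$, for $a\in\Z/r\Z$. The $m_a$ and the
$w_a$ will be called \emph{cyclic} indices. With new indeterminates
$s,t,z_1,\ldots,z_r$, we specialize
\begin{equation}\label{spec}
\begin{aligned}
x_{j,k}&=\binom jk\beta^{j-k}\alpha^k &&(0\le k\le j\le6),\\
x_{m_a,k}&=x_{j_a,k},\qquad x_{w_a,k}=x_{0,k} &&(0\le k\le 6),\\
x_{m_a,w_a}&=x_{w_a,w_a}=tz_a,\\
x_{m_a,m_{a+1}}&=x_{w_a,m_{a+1}}=ts,
\end{aligned}
\end{equation}
and we set all the other variables to zero.

Consider first a rooted tree $T$, and its labellings by $\{0,\ldots,6\}$ which
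give the index $j$ to the root. The sum of the products of their edge weights
is $g_T^j$. Indeed, by induction, it is equal to
\begin{equation}
\prod_C\ \sum_{k=0}^j\binom jk\beta^{j-k}\alpha^kg_C^k
=\prod_C(\beta+\alpha g_C)^j .
\end{equation}
If the root has the index $m_a$ or $w_a$ instead, the other vertices still being
labelled by $\{0,\ldots,6\}$, the sum is $g_T^{j_a}$ or $1$, respectively.

Now take a labelling of $f$ with nonzero weight. The exponent of $t$ in this
weight is the number of vertices with a cyclic index. If $v$ has a cyclic index,
then so does $f(v)$, and hence so does the whole cycle. The exponent is
therefore $0$ or at least $\ell$. It equals $\ell$ exactly when the cyclic
indices are carried by the cycle and by no other vertex. Labelling the whole
cycle by $w_1$, we see that $t^\ell z_1^\ell$ has coefficient $1$. So $\ell$ is
the least positive exponent of $t$, and the cycles of $f$ and $f'$ have the same
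length.

Let $d_1,\ldots,d_r\ge0$ satisfy $\sum_a(d_a+1)=\ell$. A labelling contributes
to the coefficient of $t^\ell s^rz_1^{d_1}\cdots z_r^{d_r}$ only if the indices
of $c_i,c_{i+1},\ldots,c_{i+\ell-1}$ form the word
\begin{equation}
m_1\,w_1^{d_1}\,m_2\,w_2^{d_2}\cdots m_r\,w_r^{d_r}
\end{equation}
for some $i$, which is then unique. This coefficient is thus
\begin{equation}
\sum_{i\in\Z/\ell\Z}h(i+p_1)^{j_1}\cdots h(i+p_r)^{j_r},
\qquad p_1=0,\quad p_{a+1}=p_a+d_a+1 .
\end{equation}
Every correlation of order at most six takes this form, after translating the
shifts and grouping those which are equal. By Lemma~\ref{l-GM}, $h'$ is a
translate of $h$. By the choice of $\alpha$ and $\beta$, the two sequences of
trees differ by a rotation.
\qed

\subsection{The general case}

\begin{lemma}\label{l-irr}
If $f$ is connected and $N\ge3$, then $S^f_N$ is irreducible.
\end{lemma}

\Proof Set $x_{ij}=0$ for $i\ne j$. Only the constant labellings survive, and
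$S^f_N$ becomes $x_{11}^n+\cdots+x_{NN}^n$. This form defines a smooth projective
hypersurface of positive dimension, so that it is irreducible. The factors of
$S^f_N$ are homogeneous, and a nontrivial factorization would specialize to a
nontrivial factorization of this form.
\qed

\begin{theorem}\label{t-endo}
Two endofunctions $f$ and $f'$, of arbitrary sizes, are conjugate if and only if
$S^f_{19}=S^{f'}_{19}$.
\end{theorem}

\Proof The polynomial $S^f_{19}$ is the product of the polynomials of the
connected components of $f$. These are irreducible by Lemma~\ref{l-irr}, and
each contains a power of $x_{11}$ with coefficient $1$. By unique factorization,
their multiset is determined. It remains to apply Proposition~\ref{p-conn}.
\qed

For example, a single real $19\times19$ matrix with algebraically independent
entries assigns distinct numbers to all conjugacy classes of endofunctions.

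\medskip
{\bf Note.} Two indices are not enough. For connected $f$, one has
$S^f_N=\tr(D_0X\cdots D_{\ell-1}X)$, where $X=(x_{ij})$ and $D_i$ is a diagonal
matrix depending only on $T_i$. The trace of a word in two $2\times2$ matrices
$A,B$ is a polynomial in $\tr A$, $\tr B$, $\tr AB$, $\det A$ and $\det B$. It is
unchanged when both matrices are transposed, and hence when the word is
reversed. Let $a$ stand for a single vertex and $b$ for a root with one leaf.
The necklaces $aababb$ and $bbabaa$ then define non-conjugate endofunctions of
$[9]$ with the same $S^f_2$. In the same way, separation by three indices would
imply that traces of $3\times3$ matrices separate binary necklaces. For this
question, see~\cite{LLM}.

\subsection{The original realization of $\EFSym$}\label{s-orig}

In~\cite{FNT}, the first index of the letter attached to a fixed point is free.
The corresponding commutative polynomial is
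\begin{equation}
\widehat S^f_N=\sum_\phi\ \prod_{f(v)\ne v}x_{\phi(f(v))\phi(v)}
\prod_{f(v)=v}\Big(\sum_k x_{k\phi(v)}\Big).
\end{equation}
In addition, the alphabet has no diagonal letters, so that one must set
$x_{ii}=0$.

\begin{corollary}
The commutative image of the realization of $\EFSym$, restricted to $57$
indices, determines every endofunction up to conjugacy.
\end{corollary}

\Proof Let $J$ be the $3\times3$ matrix with zero diagonal and all other entries
$1/2$. If $X$ is a generic $19\times19$ matrix, then $X\otimes J$ has zero
diagonal, and
\begin{equation}
\widehat S^f_{57}(X\otimes J)=\widehat S^f_{19}(X)\,\widehat S^f_3(J).
\end{equation}
The rows of $J$ sum to $1$. So a component with a cycle of length $\ell\ge2$
contributes $\tr J^\ell=1+2(-1/2)^\ell$ to the last factor, and a component with
a fixed point contributes $3$. This factor is therefore nonzero. Since
$x_{11}^n$ has coefficient $1$ in $\widehat S^f_{19}(X)$, we recover that
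polynomial.

The proof of Lemma~\ref{l-irr} applies unchanged to $\widehat S^f_{19}$, so that
we may assume $f$ to be connected. Keep two indices $0$ and $1$, with
$x_{00}=1$, $x_{01}=0$, $x_{10}=\beta$ and $x_{11}=\alpha$. If $f$ is a tree $T$
rooted at a fixed point, the result is $1+\beta+\alpha g_T$. If $\ell\ge2$, it
is equal to $1$ at $\alpha=0$. The two cases are thus distinguished. The first
is settled by Lemma~\ref{l-tree}. In the second,
$\widehat S^f_{19}=S^f_{19}$, and Proposition~\ref{p-conn} applies.
\qed

\section{A quadratic bound for general graphs}

\subsection{Construction}

Let $N\ge3$, and let $m=\binom{N+1}2$. We take $N+1$ vertices, called
\emph{terminals}, and list their pairs as $\{i_e,j_e\}$, for $e\in[m]$. For
$c\in\Z/2\Z$, we build a directed graph $G_c$ by adding the following vertices,
where $a,b\in\Z/2\Z$.
\begin{enumerate}
\item Vertices $p_e^a$, for $0\le e\le m$.
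\item Vertices $r_e^{ab}$, for $e\in[m]$, with edges
$p_e^b\to r_e^{ab}\to p_{e-1}^a$. There is one more edge out of $r_e^{ab}$,
which goes to $i_e$ if $a=b$, and to $j_e$ otherwise.
\item One leaf pointing to $p_0^0$, and two leaves pointing to $p_m^c$.
\end{enumerate}
The graph $G_c$ is connected and acyclic, and its out-degrees are at most two.
Its underlying graph is simple and bipartite. The number of its vertices is
\begin{equation}
(N+1)+2(m+1)+4m+3=3N^2+4N+6.
\end{equation}

\subsection{Comparison of the two graphs}

\begin{theorem}\label{t-quad}
We have $Z_N(G_0)=Z_N(G_1)$, and the undirected graphs underlying $G_0$ and
$G_1$ are not isomorphic. In particular, $\nu(N)\le3N^2+4N+6$ for all $N\ge3$.
\end{theorem}

\Proof Fix the indices of the terminals. There are $N+1$ of them, so that $i_e$
and $j_e$ have the same index for some $e$. Put $\varepsilon_d=1$ if $d\ge e$,
and $\varepsilon_d=0$ otherwise. Consider the map
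\begin{equation}
p_d^a\longmapsto p_d^{a+\varepsilon_d},\qquad
r_d^{ab}\longmapsto r_d^{a+\varepsilon_{d-1},\,b+\varepsilon_d}.
\end{equation}
It fixes $p_0^0$ and sends $p_m^0$ to $p_m^1$. Hence it extends to an
isomorphism from $G_0$ minus its terminals onto $G_1$ minus its terminals.

This map preserves the terminal adjacent to $r_d^{ab}$, except for $d=e$, where
$i_e$ and $j_e$ are exchanged. As these two terminals have the same index, we
obtain a weight-preserving bijection between the labellings of $G_0$ and of
$G_1$ which extend the chosen indices. Summing over the choices gives
$Z_N(G_0)=Z_N(G_1)$.

Suppose now that $\theta$ is an isomorphism of the underlying graphs. The
terminals have degree $2N\ge6$, and all other vertices have degree at most four.
So $\theta$ induces a permutation $\pi$ of the terminals. Counting adjacent
leaves, we see that $\theta(p_0^0)=p_0^0$ and $\theta(p_m^0)=p_m^1$.

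The paths of length $2m$ from $p_0^0$ to $p_m^c$ which avoid the terminals are
those of the form
\begin{equation}
p_0^{a_0},\ r_1^{a_0a_1},\ p_1^{a_1},\ \ldots,\ r_m^{a_{m-1}a_m},\ p_m^{a_m},
\qquad a_0=0,\quad a_m=c.
\end{equation}
Record along such a path the terminals adjacent to the vertices $r_e$. The set
$W_c$ of words obtained in this way consists of the words $t_1\cdots t_m$, with
$t_e\in\{i_e,j_e\}$, in which the number of $e$ such that $t_e=j_e$ is congruent
to $c$ modulo $2$.

Applied letter by letter, $\pi$ maps $W_0$ onto $W_1$. In both sets, the $e$-th
letter takes exactly the two values $i_e$ and $j_e$. So $\pi$ stabilizes every
pair of terminals, and is the identity. This is absurd, since $W_0\ne W_1$.
\qed

Thus, the polynomials $Z_N$ can separate all directed graphs with at most $n$
vertices and out-degrees at most two only if $N\ge(1-o(1))\sqrt{n/3}$. For
out-degree one, $N=19$ is enough by Theorem~\ref{t-endo}.

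\section{Graphs of bounded degree and treewidth}

In the previous construction, the degree of the terminals grows with $N$. This
can be avoided, at the price of much larger graphs. We fix $N$ in all this
section.

\subsection{Two-poles}

A \emph{two-pole} $H$ is a connected directed graph with an ordered pair
$(h_0,h_1)$ of distinct vertices, called its poles. We write $H^*$ for the same
graph with the poles exchanged, the edges being unchanged.

Let $M(H)$ be the $N\times N$ matrix whose entry $(i,j)$ is the
sum~(\ref{defZ}) restricted to the labellings with $\phi(h_0)=i$ and
$\phi(h_1)=j$, the factors $y_i$ and $y_j$ of the poles being omitted. Then
$M(H^*)$ is the transpose of $M(H)$. We set
\begin{equation}
O(H)=M(H)-M(H^*).
\end{equation}
A family $H_1,\ldots,H_r$ will be called \emph{rigid} if the $2r$ two-poles
$H_i$ and $H_i^*$ are pairwise non-isomorphic, even when the directions of the
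edges are forgotten.

\begin{lemma}\label{l-start}
There is a rigid family of two-poles whose matrices $O(H_i)$ are linearly
dependent over $\K$. Each of them is a directed path from $h_0$ to $h_1$, with
at most one leaf pointing to each inner vertex.
\end{lemma}

\Proof Take a path with $m\ge3$ edges. Attach a leaf to the first inner vertex,
none to the last one, and choose freely for the others. This gives a rigid
family of $2^{m-3}$ two-poles. The entries of their matrices are polynomials of
degree at most $4m$ in $N^2+N$ variables. So these matrices lie in a space of
dimension at most $N^2(4m+1)^{N^2+N}$, which is smaller than $2^{m-3}$ for large
$m$.
\qed

\subsection{A skew bracket}

Let $H$ and $K$ be two-poles, with poles $h_0,h_1$ and $k_0,k_1$. Arrange these
four vertices in the cyclic order
\begin{equation}\label{cyc}
h_0,\ k_0,\ h_1,\ k_1 .
\end{equation}
We define a two-pole $[H,K]$ by adding to the disjoint union of $H$ and $K$ two
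new poles $o_0,o_1$ and eight \emph{connectors}, one for each ordered pair
$(u,v)$ of neighbours in~(\ref{cyc}). The connector of $(u,v)$ consists of two
new vertices $c,d$ and of the edges
\begin{equation}
c\to u,\qquad d\to v,\qquad d\to c,\qquad c\to o,
\end{equation}
where $o=o_0$ if $v$ follows $u$ in~(\ref{cyc}), and $o=o_1$ if $v$ precedes
$u$.

Exchanging $h_0$ with $h_1$ reverses the cyclic order, and so does exchanging
$H$ with $K$. Hence, as directed two-poles,
\begin{equation}\label{sym}
[H^*,K]\simeq[H,K]^*\simeq[K,H].
\end{equation}

\begin{lemma}\label{l-lin}
For each $K$, there is a $\K$-linear map $L_K$ such that
$O([H,K])=L_K(O(H))$ for all $H$. Moreover, $O([K,K])=0$.
\end{lemma}

\Proof The copy of $H$ meets the rest of $[H,K]$ only at its poles. Summing
first over the indices of its other vertices, we get $M([H,K])=L_K(M(H))$, for
a linear map $L_K$ which does not depend on $H$. By~(\ref{sym}), we have
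$M([H,K]^*)=L_K(M(H^*))$, and the first claim follows by subtraction. The
second one holds because $[K,K]^*\simeq[K,K]$.
\qed

\begin{lemma}\label{l-rigid}
If $H_1,\ldots,H_r$ is rigid and $r\ge2$, then the family formed by the
$[H_i,H_r]$, for $i<r$, is rigid.
\end{lemma}

\Proof Let $i,j<r$, and let $\theta:[H_i,H_r]\to[H_j,H_r]$ be an isomorphism of
undirected graphs preserving the set $\{o_0,o_1\}$. We have to show that $i=j$
and $\theta(o_0)=o_0$.

In each of these graphs, the neighbours of the poles are the vertices $c$ of the
eight outermost connectors. The two other neighbours of such a vertex are $d$,
of degree two, and $u$, of degree at least five. The other neighbour of $d$ is
$v$. So $\theta$ maps these connectors to one another, and respects their
ordered pairs $(u,v)$.

Deleting the poles and the connectors leaves the two arguments of the bracket as
connected components. Therefore $\theta$ maps arguments onto arguments, and the
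poles of an argument to those of its image. By rigidity, it maps $H_r$ onto
$H_r$ and $H_i$ onto $H_j$, we have $i=j$, and the four vertices~(\ref{cyc}) are
fixed. The connector of $(h_0,k_0)$ is then preserved, whence
$\theta(o_0)=o_0$.
\qed

\subsection{Shortening a linear relation}

\begin{theorem}\label{t-tw}
For every $N$, there are two connected acyclic directed graphs $G$ and $G'$,
with out-degrees at most two, such that $Z_N(G)=Z_N(G')$ and whose underlying
graphs are simple, non-isomorphic, of maximum degree at most eight and of
treewidth at most five.
\end{theorem}

\Proof By Lemma~\ref{l-start}, there are a rigid family and a relation
\begin{equation}
\lambda_1O(H_1)+\cdots+\lambda_rO(H_r)=0,
\end{equation}
in which we may assume all the $\lambda_i\in\K$ to be nonzero. If $r\ge2$, apply
$L_{H_r}$. By Lemma~\ref{l-lin}, the last term disappears, and
\begin{equation}
\lambda_1O([H_1,H_r])+\cdots+\lambda_{r-1}O([H_{r-1},H_r])=0 .
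\end{equation}
The new family is rigid by Lemma~\ref{l-rigid}. After $r-1$ such steps, we are
left with a single two-pole $H$ such that $M(H)$ is symmetric, while $H$ and
$H^*$ are not isomorphic as undirected two-poles.

All the two-poles met in this process are simple, triangle-free and acyclic,
with out-degrees at most two. Their poles have degree at most four. A bracket
adds four edges at each pole of its arguments, so that all degrees are at most
eight.

Each of these two-poles also has a tree decomposition of width at most five in
which some bag contains both poles. This is clear for those of
Lemma~\ref{l-start}. For $[H,K]$, take the bag
$\{o_0,o_1,h_0,h_1,k_0,k_1\}$, and join it to bags of the decompositions of $H$
and $K$ containing their poles. For each connector, attach to it the bag
$\{o,u,v,c\}$, followed by $\{c,d,v\}$.

Let us call \emph{gluing a triangle} at a vertex $h$ the addition of two
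vertices $a,b$ with edges $a\to h$, $b\to h$ and $b\to a$. Let $G$ be obtained
from $H$ by gluing one triangle at $h_0$ and two triangles at $h_1$, and let
$G'$ be obtained in the same way from $H^*$. The bounds on the degrees and on
the treewidth still hold. There are vectors $\xi$ and $\eta$ of polynomials,
accounting for the poles and the triangles, such that
\begin{equation}
Z_N(G)=\sum_{i,j}\xi_i\,M(H)_{ij}\,\eta_j,\qquad
Z_N(G')=\sum_{i,j}\xi_i\,M(H)_{ji}\,\eta_j .
\end{equation}
These two polynomials are equal, since $M(H)$ is symmetric.

Finally, in $G$ and in $G'$, the poles of $H$ are the only vertices of degree
greater than two which belong to a triangle. They are distinguished by their
numbers of triangles. An isomorphism between the underlying graphs would
therefore restrict to an isomorphism from $H$ to $H^*$, and there is none.
\qed

\end{document}
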